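\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{example}[theorem]{Example}
\newtheorem{notrem}[theorem]{Notation and Reminder}
\newtheorem{connot}[theorem]{Convention and Notation}
\newtheorem{defrem}[theorem]{Definition and Remark}
\newtheorem{conex}[theorem]{Construction and Examples}
\newtheorem{probrem}[theorem]{Problem and Remark}

\newcommand\PP{\mathbb{P}}
\newcommand\FF{\mathbb{F}}
\newcommand\LL{\mathbb{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cI{\mathcal{I}}
\newcommand\cE{\mathcal{E}}
\newcommand\cK{\mathcal{K}}
\newcommand\cJ{\mathcal{J}}
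\newcommand\reg{\operatorname{reg}}
\newcommand\depth{\operatorname{depth}}
\newcommand\length{\operatorname{length}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\e{\operatorname{e}}

\begin{document}

\title[OPTIMAL BOUNDS FOR SURFACES OF MAXIMAL SECTIONAL REGULARITY]
{OPTIMAL COHOMOLOGICAL BOUNDS FOR SURFACES OF MAXIMAL SECTIONAL REGULARITY}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X\subset\PP^r$ be a surface of maximal sectional regularity and of degree $d>r\geq 4$. Apart from one family in $\PP^5$ whose cohomology is known, such a surface meets a plane $\FF$ in a curve of degree $d-r+3$. For all $r$, $d$ and $j$, and in every characteristic, we determine the largest and the smallest values of $h^1(\PP^r,\cI_X(j))$ and $h^2(\PP^r,\cI_X(j))$ among these surfaces. Two explicit surfaces realize all the extreme values at once. It follows that the index of normality of $X$ is at most $d-2r+4$ and that $\reg(X\cup\FF)\leq\max\{3,d-2r+7\}$. For $r\geq5$ we also show that a line not contained in $X\cup\FF$ is at most $\lceil (d-1)/(r-3)\rceil$-secant to $X$. These three bounds are optimal. In particular, we answer three questions of Brodmann, Lee, Park and Schenzel in the affirmative.
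\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The known results}
We work over an algebraically closed field $\Bbbk$ of arbitrary characteristic. Let $X\subset\PP^r$ be a non-degenerate integral surface of degree $d>r\geq4$. By Gruson, Lazarsfeld and Peskine \cite{GLP}, a general hyperplane section of $X$ has Castelnuovo--Mumford regularity at most $d-r+3$. In case of equality, $X$ is said to be of \emph{maximal sectional regularity}. For $r\geq5$, Brodmann, Lee, Park and Schenzel \cite{BLPS1} proved that there are two kinds of such surfaces:

\smallskip
\noindent\emph{Type I:} smooth divisors of class $H+(d-3)F$ on the scroll $S(1,1,1)\subset\PP^5$, where $H$ and $F$ denote a hyperplane section and a ruling plane;

\noindent\emph{Type II:} surfaces whose intersection with some plane $\FF$ is a pure curve of degree $d-r+3$.
\smallskip

In \cite{BLPS2} the same authors computed the cohomology and the Betti numbers in type I. In type II these are not determined by $r$ and $d$. Put $Y:=X\cup\FF$, let
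$$N(X):=\sup\{j\mid h^1(\PP^r,\cI_X(j))\neq0\}$$
be the \emph{index of normality}, and let $\e(X)$ be the value of $h^2(\PP^r,\cI_X(j))$ for $j\ll0$, which is a weighted count of the non-Cohen--Macaulay points of $X$. The main theorem of that paper \cite[Theorem 5.2]{BLPS2} concerns surfaces of type II with $r\geq5$ which are not cones. It gives
$$\reg(X)=d-r+3,\quad N(X)\leq d-r+1,\quad \reg(Y)\leq d-r+3,\quad \e(X)\geq\binom{d-r+2}{2},$$
and it restricts the pair $\tau(X):=(\depth(X),\depth(Y))$ of arithmetic depths. Most entries of the cohomology table are left open (see \cite[Corollary 5.3]{BLPS2}). The paper ends with three questions \cite[7.7]{BLPS2}. Question (P) amounts to asking whether $N(X)\leq d-r$ always holds in type II. Questions (Q) and (R) ask whether all proper $(d-r+3)$-secant lines lie in $\FF$. The results of \cite{BLPS2} settle these questions for $d\leq 2r-4$, and we know of no earlier answer for larger $d$.

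\subsection*{The optimal bounds}
We write $n_+:=\max\{n,0\}$ and agree that $\binom n2=0$ for $n<2$. Throughout the paper we put
$$a:=r-3\geq1,\qquad b:=d-r+3\geq4,$$
so that $d=a+b$. For $j\in\mathbb Z$ let
\begin{equation}\label{eq:PhiPsi}
\begin{aligned}
\Phi(j)&:=\sum_{i=1}^{j-1}(j-i)\big(b-2-ia-(j-i)\big)_+,\\
\Psi(j)&:=\sum_{i\geq1}\binom{b-1-ia-(j-i)_+}{2}.
\end{aligned}
\end{equation}
Our main result (Theorem~\ref{thm:main}) says that every surface of type II satisfies
$$0\leq h^1(\PP^r,\cI_X(j))\leq\Phi(j),\qquad
0\leq h^2(\PP^r,\cI_X(j))-\binom{b-1-j_+}{2}\leq\Psi(j)$$
for all $j$. Moreover, for every pair $(r,d)$ each of the four inequalities is an equality, for all $j$ simultaneously, on one of two explicit surfaces. Cones and the case $r=4$ are included. The lower bound for $h^2$ is due to \cite{BLPS2}; the upper bounds are new. In particular we obtain the optimal estimates
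$$N(X)\leq d-2r+4,\quad \reg(Y)\leq\max\{3,d-2r+7\},\quad \e(X)\leq\sum_{i\geq0}\binom{b-1-ia}{2}.$$

Our proofs use several known ideas. Adjoining the extremal linear space goes back to the work of Brodmann and Schenzel on curves \cite{BS1,BS2}. Linear presentations obtained from a kernel bundle originate in \cite{GLP}; see \cite{Be,NP} for scrolls. The use of the bound of Chardin, Fall and Nagel \cite{CFN} for projections is taken from \cite[Theorem 2.9]{BLPS2}. The splitting type introduced below is an analogue of the $\mu$-type of a plane rational curve \cite{CSC}, and the passage to the scroll defined by the smaller syzygy has a counterpart in \cite{BGI}. For divisors on scrolls see also \cite{P1}. The main new step is Lemma~\ref{lem:key}, which bounds the contribution to $h^1$ of each order of vanishing along $\FF$.

\subsection*{Preview of results}
\emph{Section 2:} We attach a family of linearly presented modules to a projection of a surface scroll. We also show that in $\PP^4$ every surface of maximal sectional regularity of degree at least $5$ is of type II (Proposition~\ref{prop:P4}).

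\noindent\emph{Section 3:} We define the splitting type of a surface of type II and express the cohomology of $X$ and $Y$ by one of these modules (Proposition~\ref{prop:M}).

\noindent\emph{Section 4:} We prove the bounds for the cohomology tables (Theorem~\ref{thm:main}).

\noindent\emph{Section 5:} We describe the surfaces on which $N(X)$, $\reg(Y)$ or $\e(X)$ is largest, and we find the exact range of each value of $\tau(X)$ (Theorem~\ref{thm:normality}). We then bound the secant lines outside $\FF$ (Theorem~\ref{thm:secant}) and answer (P), (Q) and (R) (Corollary~\ref{cor:PQR}).

\noindent\emph{Section 6:} We construct the surfaces which attain our bounds.

\section{Preliminaries}

\subsection*{Projected scrolls}
Let $S=\Bbbk[x_0,\ldots,x_r]$. We write $H^i(M)$ for the local cohomology of a graded $S$-module $M$ with respect to $S_+$. Let $R_k=\Bbbk[s,t]_k=H^0(\PP^1,\cO(k))$. The symbol $\cO(k)$ without subscript always refers to $\PP^1$, and we abbreviate $h^i(\PP^r,\cI_X(j))$ to $h^i(\cI_X(j))$.

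\begin{notrem}\label{not:scroll}
(A) Let $X\subset\PP^r$ be a non-degenerate integral surface of degree $d>r\geq4$, with homogeneous ideal $I$. We call $X$ a \emph{projected scroll} if there are a vector bundle $\cE$ of rank $2$ and degree $d$ on $\PP^1$ and an inclusion $S_1\subset H^0(\cE)$ with the following properties: $S_1$ generates $\cE$, the induced morphism
$$\pi:P:=\PP(\cE)\longrightarrow\PP^r$$
has image $X$, and $\pi$ is an isomorphism over the complement of a finite subset of $X$. Every surface of maximal sectional regularity with $d>r\geq4$ is a projected scroll (see \cite[Theorem 4.1]{BLPS1} or \cite[Corollary 3.1]{BLPS2}). For a cone, $P$ is the minimal resolution of its normalization.

The map $\pi$ embeds the fibres of $P\to\PP^1$ as lines, the \emph{rulings} of $X$. If $H$ is the tautological class and $F$ the class of a fibre, then $H^2=d$, $H\cdot F=1$, and the canonical class is $-2H+(d-2)F$.

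(B) For $k\geq0$ we consider the finitely generated graded $S$-modules
$$B^{(k)}:=\bigoplus_{m\in\mathbb Z}H^0(P,mH+kF),\qquad A^{(k)}:=S\cdot R_k\subset B^{(k)},\qquad C^{(k)}:=B^{(k)}/A^{(k)}.$$
Thus $A^{(0)}=S/I$. We have $B^{(k)}_m=0$ for $m<0$, whereas $B^{(k)}_m=H^0((\Sym^m\cE)(k))$ and
\begin{equation}\label{eq:dimB}
\dim B^{(k)}_m=d\binom{m+1}2+(m+1)(k+1)\quad\text{for }m\geq0.
\end{equation}
Finally, we put $\cK:=\ker(S_1\otimes\cO\to\cE)$ and $g_k:=h^1(\cK(k))$.
\end{notrem}

\begin{reminder}\label{rem:dim1}
Let $M$ be a finitely generated graded $S$-module of Krull dimension at most $1$, and put $\overline M:=M/H^0(M)$.

(A) Let $\ell\in S_1$ be such that $M/\ell M$ has finite length. Then $\ell$ is a non-zerodivisor on $\overline M$. So the Hilbert function of $\overline M$ is non-decreasing, and
$$\dim H^1(M)_j=\sum_{n>j}\dim(\overline M/\ell\overline M)_n\leq\sum_{n>j}\dim(M/\ell M)_n.$$

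(B) If $M$ has a presentation $S(-2)^{q}\to S(-1)^g\to M\to0$, then $\reg(M)\leq g$. Up to a shift, this is the linear case of \cite[Corollary 2.4]{CFN}.
\end{reminder}

\begin{lemma}\label{lem:C}
Let $X$ be a projected scroll and let $k\geq0$.
\begin{itemize}
\item[\rm(a)] $H^0(B^{(k)})=H^1(B^{(k)})=0$. If $k\leq d-2$, then $H^2(B^{(k)})=0$, and $H^3(B^{(k)})_m\neq0$ if and only if $m\leq-2$.
\item[\rm(b)] $C^{(k)}$ has Krull dimension at most $1$ and is generated in degree $1$. Moreover $\dim C^{(k)}_1=g_k$ and $\reg(C^{(k)})\leq g_k$.
\item[\rm(c)] Multiplication by $s$ is an epimorphism $C^{(k)}\to C^{(k+1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a): The first claim holds because $B^{(k)}$ is the module of twisted global sections of $\pi_*\cO_P(kF)$. Let $k\leq d-2$. Then $H^1(P,mH+kF)=0$ for all $m$. For $m\geq-1$ this holds as $\cE$ is globally generated, and for $m\leq-2$ it follows by Serre duality. Taking $m\gg0$ we get $R^1\pi_*\cO_P(kF)=0$. Hence $H^{i+1}(B^{(k)})_m=H^i(P,mH+kF)$ for $i=1,2$. For $i=2$ this space is dual to $H^0(P,(-m-2)H+(d-2-k)F)$.

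(b), (c): The sections in $R_k$ generate $\pi_*\cO_P(kF)$ wherever $\pi$ is an isomorphism. So the sheaf associated to $C^{(k)}$ has finite support. Let $\cJ_m$ be the kernel of $S_m\otimes\cO\to\Sym^m\cE$. As $H^1(\cO(k))=0$, we have
\begin{equation}\label{eq:CJ}
C^{(k)}\cong\bigoplus_{m\geq1}H^1(\PP^1,\cJ_m(k)).
\end{equation}
The functor $H^1(\PP^1,-)$ is right exact and vanishes on torsion sheaves, which gives (c). Applied to the exact Koszul sequences $S_{m-2}\otimes\bigwedge^2\cK\to S_{m-1}\otimes\cK\to\cJ_m\to0$, it also yields a presentation
$$H^1\big((\textstyle\bigwedge^2\cK)(k)\big)\otimes S(-2)\longrightarrow H^1(\cK(k))\otimes S(-1)\longrightarrow C^{(k)}\longrightarrow0.$$
Now (b) follows from Reminder~\ref{rem:dim1}(B).
\end{proof}

\subsection*{Plane curves of degree $d-r+3$}
The next lemma is essentially contained in \cite[Theorem 3.4(a) and Lemma 5.4]{BLPS2}. We give the proof in the generality that we need.

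\begin{lemma}\label{lem:plane}
Let $X$ be a projected scroll, and let $\FF$ be a plane with ideal $L$ such that $X\cap\FF$ contains a curve of degree $b$. Then $(I+L)/L$ is generated by one form of degree $b$, and $X$ is of maximal sectional regularity and of type II.
\end{lemma}

\begin{proof}
We have $g_0=h^0(\cE)-(r+1)=b-2$. By Lemma~\ref{lem:C}, the sequence $0\to S/I\to B^{(0)}\to C^{(0)}\to0$ gives $\reg(I)\leq b$. So the non-zero ideal $(I+L)/L$ is generated in degrees $\leq b$. As it is contained in the ideal of our curve, the two ideals are equal. A general hyperplane section of $X$ therefore has a proper $b$-secant line, and so its regularity is at least $b$.
\end{proof}

\begin{proposition}\label{prop:P4}
Every surface $X\subset\PP^4$ of maximal sectional regularity and of degree $d\geq5$ is of type II.
\end{proposition}

\begin{proof}
Let $h\in S_1$ be general. We identify the curve $\mathcal C=X\cap\{h=0\}$ with the divisor of $h$ on $P$, which is a section of $P\to\PP^1$. By \cite[Theorem 3.1]{GLP}, the curve $\mathcal C$ has a $(d-1)$-secant line. So there are $v_0,v_1\in S_1$ which restrict on $\mathcal C$ to $sf$ and $tf$, for some non-zero $f\in R_{d-1}$. The section $tv_0-sv_1$ of $\cO_P(H+F)$ vanishes on $\mathcal C$, and hence equals $(c_0t-c_1s)h$ with $c_0,c_1\in\Bbbk$. Replacing $v_i$ by $v_i-c_ih$, we get $tv_0=sv_1$. Thus $v_0=sy$ and $v_1=ty$ for a non-zero section $y$ of $\cO_P(H-F)$. The preimage in $P$ of the plane $\{v_0=v_1=0\}$ is the divisor of $y$, which has degree $d-1=b$. We conclude by Lemma~\ref{lem:plane}.
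\end{proof}

\section{The Splitting Type of a Surface of Type II}

\subsection*{The extremal plane}
We keep the following hypotheses until the end of Section 5.

\begin{connot}\label{conv}
Let $4\leq r<d$, and let $X\subset\PP^r$ be a surface of maximal sectional regularity of degree $d$ and of type II. It may be a cone. We fix a plane $\FF$ which meets $X$ in a curve of degree $b$, and we put $Y:=X\cup\FF$. We choose coordinates in which $\FF$ has the ideal $L=(x_3,\ldots,x_r)$, and we put $T:=\Bbbk[x_0,x_1,x_2]$. We use the notation of \ref{not:scroll}.
\end{connot}

The following lemma says that projection from $\FF$ maps $X$ to a rational normal curve; compare \cite[Proposition 2.3]{BLPS1} for curves.

\begin{lemma}\label{lem:y}
There is a section $y\in H^0(P,H-aF)$ with $L_1=yR_a$.
\end{lemma}

\begin{proof}
Let $D$ be the fixed divisor of the linear system $L_1$ on $P$. Then $H\cdot D=b$. Since $D$ and $H-D$ are effective, $D\cdot F$ is $0$ or $1$.

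Suppose that $D\cdot F=0$. Then $D\sim bF$, and $H^0(\cE(-b))$ has a subspace of dimension $\dim L_1=a+1$ without fixed divisor on $P$. If $\cE(-b)$ has a summand of negative degree, all its sections lie in the other summand and do have a fixed divisor. Otherwise $h^0(\cE(-b))=a-b+2<a+1$. Both cases are impossible.

So $D\cdot F=1$ and $D\sim H-aF$. If $y$ is an equation of $D$, then $L_1\subset yR_a$, and both spaces have dimension $a+1$.
\end{proof}

We may thus assume that $x_{3+i}=ys^{a-i}t^i$ for $0\leq i\leq a$. Multiplication by $y$ embeds $B^{(k+a)}(-1)$ in $B^{(k)}$, and
\begin{equation}\label{eq:LA}
LA^{(k)}=yA^{(k+a)}.
\end{equation}
In particular $y$ induces maps $C^{(k+a)}(-1)\to C^{(k)}$. By \eqref{eq:dimB},
\begin{equation}\label{eq:ByB}
\dim B^{(k)}_m-\dim B^{(k+a)}_{m-1}=bm+k+1\quad\text{for }m\geq0.
\end{equation}

\begin{defrem}\label{def:type}
(A) The map $S_1\otimes\cO\to\cE$ factors through an epimorphism $(x_0,x_1,x_2,y):\cO^3\oplus\cO(a)\to\cE$. The kernel $\cK'$ of the latter has rank $2$ and degree $-b$, and there is an exact sequence
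$$0\longrightarrow\cO(-1)^a\longrightarrow\cK\longrightarrow\cK'\longrightarrow0.$$
As $H^0(\cK)=0$, we have $H^0(\cK')=0$. So we may fix a decomposition
$$\cK'=\cO(-\mu)\oplus\cO(-\nu),\qquad1\leq\mu\leq\nu,\quad\mu+\nu=b.$$
We call $(\mu,\nu)$ the \emph{splitting type} of $X$. The above sequence shows that
\begin{equation}\label{eq:gk}
g_k=(\mu-k-1)_++(\nu-k-1)_+\quad\text{for }k\geq0.
\end{equation}

(B) Put $g:=g_a$. Then $g=(b-a-1-\mu)_+$ if $\mu\leq a+1$, and $g=b-2a-2$ otherwise. Hence
\begin{equation}\label{eq:g}
g\ \begin{cases}=(b-a-2)_+&\text{if }\mu=1,\\ \leq(b-a-3)_+&\text{if }\mu\geq2,\\ \leq(b-a-4)_+&\text{if }\mu\geq3\text{ and }r\geq5.\end{cases}
\end{equation}
Note that $b-a-2=d-2r+4$.

(C) We write
$$\cE':=\big(\cO^3\oplus\cO(a)\big)/\cO(-\mu)\cong\cO(a_1)\oplus\cO(a_2)\oplus\cO(a_3),\qquad0\leq a_1\leq a_2\leq a_3.$$
There is an exact sequence $0\to\cO(-\nu)\to\cE'\to\cE\to0$. We have $a_1+a_2+a_3=a+\mu$. As $y\neq0$, the map $\cO(a)\to\cE'$ is non-zero, and so $a_3\geq a$.
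\end{defrem}

\subsection*{Reduction to one module}
We put
$$M:=C^{(a)}(-1).$$
By Lemma~\ref{lem:C}, this module has Krull dimension at most $1$, it is minimally generated by $g$ elements of degree $2$, and $\reg(M)\leq g+1$.

\begin{proposition}\label{prop:M}
The following statements hold.
\begin{itemize}
\item[\rm(a)] $H^1_*(\cI_X)\cong H^1_*(\cI_Y)\cong H^0(M)$ and $H^2_*(\cI_Y)\cong H^1(M)$.
\item[\rm(b)] $h^2(\cI_X(j))=h^2(\cI_Y(j))+\binom{b-1-j_+}{2}$ for all $j\in\mathbb Z$.
\item[\rm(c)] $N(X)\leq g+1$ and $3\leq\reg(Y)\leq g+3$.
\item[\rm(d)] The difference $h^0(\cI_X(j))-\dim M_j$ depends only on $r$, $d$ and $j$. In degree two, $h^0(\cI_X(2))=\binom r2-d-1+g$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:LA} with $k=0$ and by Lemma~\ref{lem:plane}, there are exact sequences
\begin{gather}
0\longrightarrow A^{(a)}(-1)\longrightarrow S/(I\cap L)\longrightarrow S/L\longrightarrow0,\label{eq:seq1}\\
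0\longrightarrow(S/L)(-b)\longrightarrow S/(I\cap L)\longrightarrow S/I\longrightarrow0.\label{eq:seq2}
\end{gather}
Lemma~\ref{lem:C} gives $H^i(A^{(a)})\cong H^{i-1}(C^{(a)})$ for $i=1,2$, and $H^3(A^{(a)})\cong H^3(B^{(a)})$. As $S/L$ has depth $3$, this proves (a). By \eqref{eq:seq1} it also shows that the last non-zero component of $H^3(S/(I\cap L))$ has degree $-1$. Thus $\reg(Y)=\max\{3,\reg(M)+2\}$, and (c) follows.

For $j\geq0$, the sequence \eqref{eq:seq2} now yields
$$h^2(\cI_X(j))-h^2(\cI_Y(j))=\dim H^3(S/L)_{j-b}=\binom{b-1-j}{2}.$$
We have $H^2_*(\cI_X)\cong H^1(C^{(0)})$, and both $C^{(0)}$ and $M$ vanish in degrees $\leq0$. So, by Reminder~\ref{rem:dim1}(A), both terms on the left are constant for $j\leq0$. This proves (b).

Finally, the two sequences give $\dim(S/I)_j=\dim T_j-\dim T_{j-b}+\dim B^{(a)}_{j-1}-\dim M_j$. Now (d) follows from \eqref{eq:dimB}.
\end{proof}

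\subsection*{Large twists}
For $k\geq\mu-1$ the module $C^{(k)}$ can be read off from $\cE'$. We put
$$\varphi_k(m):=m_+\,(b-2-k-m)_+,\quad\text{so that}\quad\Phi(j)=\sum_{i\geq1}\varphi_{ia}(j-i).$$

\begin{proposition}\label{prop:large}
Let $k\geq\mu-1$.
\begin{itemize}
\item[\rm(a)] $C^{(k)}\cong\bigoplus_{m\geq1}H^1\big(\PP^1,(\Sym^{m-1}\cE')(k-\nu)\big)$ as graded $S$-modules.
\item[\rm(b)] If $a_1=0$, there is a linear form $z$ which is a non-zerodivisor on $C^{(k)}$, and
$$(C^{(k)}/zC^{(k)})_m\cong H^1\big(\PP^1,\Sym^{m-1}(\cO(a_2)\oplus\cO(a_3))(k-\nu)\big)\quad\text{for }m\geq1.$$
\item[\rm(c)] If $a_1\geq1$, then $\mu\geq2$, the module $C^{(k)}$ has finite length, and
$$\dim C^{(k)}_m\leq\sum_{i\geq0}\varphi_{k+ia}(m-i).$$
If in addition $\mu=2$, then $(a_1,a_2,a_3)=(1,1,a)$ and equality holds for all $m$.
\item[\rm(d)] If $\mu=1$, then $(a_1,a_2,a_3)=(0,1,a)$, and $X$ lies on a scroll $S(0,1,a)\subset\PP^r$.
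\end{itemize}
\end{proposition}

\begin{proof}
(a): Let $\cJ'_m$ be the kernel of $S_m\otimes\cO\to\Sym^m\cE'$. The bundle $\cJ'_1$ is an extension of $\cO(-\mu)$ by $\cO(-1)^a$, and $\cJ'_m$ is a quotient of $S_{m-1}\otimes\cJ'_1$. Hence $H^1(\cJ'_m(k))=0$. Our claim follows from \eqref{eq:CJ} and the exact sequences
$$0\longrightarrow\cJ'_m\longrightarrow\cJ_m\longrightarrow(\Sym^{m-1}\cE')(-\nu)\longrightarrow0.$$

(b): As $S_1$ generates $\cE'$, some $z\in S_1$ has a non-zero component in $\cO(a_1)=\cO$. Then $\cE'=\cO z\oplus\cO(a_2)\oplus\cO(a_3)$, so that multiplication by $z$ is split injective on the symmetric algebra of $\cE'$. Now apply (a).

(c): We have $a+\mu=a_1+a_2+a_3\geq1+1+a$. So $\mu\geq2$ and $\nu\leq b-2$, and $\mu=2$ forces $(a_1,a_2,a_3)=(1,1,a)$. The dimensions in (a) do not decrease if we replace $(a_1,a_2,a_3)$ by $(1,1,a)$ and $\nu$ by $b-2$. It remains to note that
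$$\Sym^{m-1}\big(\cO(1)^2\oplus\cO(a)\big)=\bigoplus_{i=0}^{m-1}\cO(m-1-i+ia)^{m-i}.$$

(d): Here $a_1+a_2\leq1$. If $a_2=0$, then (a) gives $\dim C^{(0)}_m\geq m(\nu-1)$ for all $m\geq1$, contrary to Lemma~\ref{lem:C}(b). So $(a_1,a_2,a_3)=(0,1,a)$. Then $h^0(\cE')=r+1$, the injection $S_1\to H^0(\cE')$ is bijective, and the image of $\PP(\cE')\supset P$ is the required scroll.
\end{proof}

\begin{remark}
If $\mu\leq r-2$, Propositions~\ref{prop:M} and \ref{prop:large} give the cohomology of $\cI_X$ exactly, in terms of $(a_1,a_2,a_3)$ and $d$. This applies to every surface of type II with $d\leq3r-6$.
\end{remark}

\section{The Cohomology Tables}

\subsection*{The main result}
The numbers $h^3(\cI_X(j))$ depend only on $d$ and $j$ (see \cite[Theorem 3.4(e)]{BLPS2}). For the other rows of the cohomology table we have the following result, in which $\Phi$ and $\Psi$ are the functions \eqref{eq:PhiPsi}.

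\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be as in Convention and Notation~\ref{conv}.
\begin{itemize}
\item[\rm(a)] For all $j\in\mathbb Z$ we have
\begin{itemize}
\item[\rm(1)] $0\leq h^1(\cI_X(j))=h^1(\cI_Y(j))\leq\Phi(j)$;
\item[\rm(2)] $0\leq h^2(\cI_X(j))-\binom{b-1-j_+}{2}=h^2(\cI_Y(j))\leq\Psi(j)$.
\end{itemize}
\item[\rm(b)] If $\mu=1$, then $h^1(\cI_X(j))=0$ and $h^2(\cI_Y(j))=\Psi(j)$ for all $j$. Moreover, $h^0(\cI_X(j))\geq h^0(\cI_{X'}(j))$ for all $j$ and all surfaces $X'\subset\PP^r$ of type II and degree $d$.
\item[\rm(c)] If $\mu=2$ and $a_1\geq1$, then $h^1(\cI_X(j))=\Phi(j)$ and $h^2(\cI_Y(j))=0$ for all $j$.
\item[\rm(d)] For all $d>r\geq4$, each of the cases {\rm(b)} and {\rm(c)} occurs for a surface which is not a cone.
\end{itemize}
\end{theorem}

Taking $j\ll0$ we get the following consequence.

\begin{corollary}\label{cor:e}
We have
$$\binom{d-r+2}2\leq\e(X)\leq\sum_{i\geq0}\binom{d-r+2-i(r-3)}2,$$
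and both bounds are attained for all $d>r\geq4$. \qed
\end{corollary}

\subsection*{Two auxiliary results}
Let $\ell\in T_1$ be general. The line $\LL=\{\ell=0\}\subset\FF$ is not contained in $X$, and it avoids the finitely many points over which $\pi$ is not an isomorphism. So
$$\Gamma:=\pi^{-1}(\LL)=\{y=\ell=0\}\subset P$$
is a scheme of length $b$, which $\pi$ maps isomorphically onto $X\cap\LL$. After linear changes of coordinates we may assume that $\ell=x_2$, and that $s$ and $x_0$ have no zero on $\Gamma$. Dividing by $s^kx_0^m$ and restricting, we get maps
$$B^{(k)}_m\longrightarrow\Lambda:=H^0(\cO_\Gamma).$$
Put $\theta:=t/s$ and $\xi:=x_1/x_0$ in $\Lambda$. The image of $A^{(k)}_m$ is the space $V_{k,m}$ spanned by the elements $\theta^i\xi^j$ with $0\leq i\leq k$ and $0\leq j\leq m$. Let $\gamma_k(m):=\dim V_{k,m}$.

\begin{lemma}\label{lem:gamma}
Let $k,m\geq0$.
\begin{itemize}
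\item[\rm(a)] If $\gamma_k(m)<b$, then $\gamma_{k+1}(m)>\gamma_k(m)$ and $\gamma_k(m+1)>\gamma_k(m)$. In particular, we always have $\gamma_k(m)\geq\min\{b,k+m+1\}$.
\item[\rm(b)] If $m\geq1$, then $\dim\big(C^{(k)}/(\ell C^{(k)}+yC^{(k+a)})\big)_m=b-\gamma_k(m)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a): As $\Gamma$ embeds in $\LL$, we have $\Lambda=\Bbbk[\xi]$. A fibre of $\Gamma\to\PP^1$ is the intersection of $\LL$ with a ruling. These lines are distinct, so the fibre has length at most $1$. Hence $\Gamma$ embeds in $\PP^1$ as well, and $\Lambda=\Bbbk[\theta]$. A subspace of $\Lambda$ which contains $1$ and is stable under multiplication by $\theta$ or by $\xi$ is therefore all of $\Lambda$. This proves (a).

(b): Consider the Koszul resolution
\begin{multline*}
0\to\cO_P((m-2)H+(k+a)F)\to\cO_P((m-1)H+kF)\oplus\cO_P((m-1)H+(k+a)F)\\
\to\cO_P(mH+kF)\to\cO_\Gamma\to0.
\end{multline*}
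For $m\geq1$ its terms have no higher cohomology. So $B^{(k)}_m/(\ell B^{(k)}_{m-1}+yB^{(k+a)}_{m-1})\cong\Lambda$, and the space in question is $\Lambda/V_{k,m}$.
\end{proof}

From now on we write $N^{(k)}:=H^0(C^{(k)})$. Multiplication by $y$ maps $N^{(k+a)}(-1)$ to $N^{(k)}$. The next lemma treats the twists not covered by Proposition~\ref{prop:large}.

\begin{lemma}\label{lem:key}
If $1\leq k\leq\mu-2$, then $\dim\big(N^{(k)}/yN^{(k+a)}\big)_m\leq\varphi_k(m)$ for all $m\in\mathbb Z$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:C}(b) and \eqref{eq:gk}, the module $N^{(k)}$ is concentrated in the degrees $1,\ldots,b-2k-2$. So we may assume that
\begin{equation}\label{eq:range}
1\leq m\leq b-2k-2.
\end{equation}
Put $w:=b-2-k$. As $k\geq1$, we have $m<w$ and $N^{(k)}_w=0$. Let $\rho$ be the dimension to be estimated. We must show that $\rho\leq m(w-m)$.

\emph{Step 1: Two modules of positive depth.} For $i\geq0$ let $\widehat A^{(i)}\subset B^{(i)}$ be the preimage of $N^{(i)}$, and let $\overline C^{(i)}=B^{(i)}/\widehat A^{(i)}=C^{(i)}/N^{(i)}$. Put
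$$\widehat G:=\widehat A^{(k)}/y\widehat A^{(k+a)},$$
and let $G\subset\widehat G$ be the image of $A^{(k)}$. Then $\widehat G/G\cong N^{(k)}/yN^{(k+a)}$. By \eqref{eq:LA}, the ideal $L$ annihilates $G$. So $G$ is generated over $T$ by $R_k$.

By Lemma~\ref{lem:C}(a), and since $H^0(\overline C^{(k+a)})=0$, we have $H^0(\widehat A^{(k)})=H^1(\widehat A^{(k+a)})=0$. Hence $H^0(\widehat G)=0$. As $\widehat G/G$ has finite length, each associated prime of $\widehat G$ contains $L$. None of them is $S_+$, so none contains $T_1$. Thus the general form $\ell\in T_1$ is a non-zerodivisor on $\widehat G$ and on $G$.

By Lemma~\ref{lem:C}(c), the module $\overline C^{(k+a)}$ is a quotient of $\overline C^{(k)}$. Together with Reminder~\ref{rem:dim1}(A) this gives $\dim\overline C^{(k+a)}_{m-1}\leq\dim\overline C^{(k+a)}_m\leq\dim\overline C^{(k)}_m$. So \eqref{eq:ByB} yields
$$\dim\widehat G_m=bm+k+1-\dim\overline C^{(k)}_m+\dim\overline C^{(k+a)}_{m-1}\leq bm+k+1.$$

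\emph{Step 2: Two estimates for $\rho$.} Put $U:=G/\ell G$ and $h(n):=\dim U_n$. By Step 1,
\begin{equation}\label{eq:below}
\rho\leq bm+k+1-\sum_{n=0}^mh(n).
\end{equation}
Restriction to $\Gamma$ induces maps $U_n\to(\widehat G/\ell\widehat G)_n\to\Lambda$, and their composition has image $V_{k,n}$. So both $h(n)$ and $\dim(\widehat G/\ell\widehat G)_n$ are at least $\gamma_k(n)$. As $\widehat G_w=G_w$, we obtain
\begin{equation}\label{eq:above}
\rho=\sum_{n=m+1}^w\big(h(n)-\dim(\widehat G/\ell\widehat G)_n\big)\leq\sum_{n=m+1}^w\big(h(n)-\gamma_k(n)\big).
\end{equation}
If $h(n)\geq2n+k+1$ for $0\leq n\leq m$, then \eqref{eq:below} gives
$$\rho\leq bm+k+1-(m+1)(m+k+1)=m(w-m),$$
as required. So we may assume that there is an integer $p$ with
\begin{equation}\label{eq:p}
0\leq p\leq m\quad\text{and}\quad h(p)\leq2p+k.
\end{equation}

\emph{Step 3: The growth of $h$ beyond $p$.} We view $U$ as a module over $T/\ell T=\Bbbk[x_0,x_1]$. For $0\leq i\leq k$ let $U^i\subset U$ be the submodule generated by $s^{k-i}R_i$, and put $U^{-1}:=0$. Then $U^k=U$, the image of $U^i_n$ in $\Lambda$ is $V_{i,n}$, and $U^i/U^{i-1}\cong\Bbbk[x_0,x_1]/\mathfrak a_i$ for a graded ideal $\mathfrak a_i$. The Hilbert function of such a quotient increases by at most $1$ in each step. If $(\mathfrak a_i)_p\neq0$, it is non-increasing from degree $p$ on. Let $\lambda$ be the number of indices $i$ with $(\mathfrak a_i)_p=0$. Then
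\begin{equation}\label{eq:growth}
\lambda(p+1)\leq h(p)\quad\text{and}\quad h(n)\leq h(p)+\lambda(n-p)\ \text{ for all }n\geq p.
\end{equation}

Suppose first that $\gamma_k(p)<b$. By Lemma~\ref{lem:gamma}(a) we have $0\neq V_{0,p}\subsetneq\cdots\subsetneq V_{k,p}$. So all $k+1$ quotients $U^i/U^{i-1}$ are non-zero in degree $p$, and $h(p)\geq\lambda p+k+1$. By \eqref{eq:p} this forces $\lambda\leq1$. For $m<n\leq w$ we thus have $h(n)\leq n+p+k$, whereas $\gamma_k(n)\geq n+k+1$ by Lemma~\ref{lem:gamma}(a). Now \eqref{eq:above} gives
$$\rho\leq(p-1)(w-m)\leq m(w-m).$$

Suppose finally that $\gamma_k(p)=b$. By \eqref{eq:range} and \eqref{eq:p},
$$p+2k+2\leq b\leq h(p)\leq2p+k.$$
Hence $k\leq p-2$ and $h(p)\leq3p-2$, so that $\lambda\leq2$ by \eqref{eq:growth}. For all $n\geq p$ we thus have $h(n)\leq2n+k$ and $\gamma_k(n)=b$. Now \eqref{eq:above} gives
$$\rho\leq\sum_{n=m+1}^w(2n+k-b)=(m-1)(w-m)\leq m(w-m).$$
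This completes the proof.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}
The equalities and the lower bounds in (a) follow from Proposition~\ref{prop:M}.

(a)(1): We claim that
$$\dim N^{(k)}_m\leq\sum_{i\geq0}\varphi_{k+ia}(m-i)\quad\text{for all }k\geq1\text{ and all }m.$$
For $k\geq\mu-1$ this holds by Proposition~\ref{prop:large}(b) and (c). For $1\leq k\leq\mu-2$, Lemma~\ref{lem:key} gives $\dim N^{(k)}_m\leq\varphi_k(m)+\dim N^{(k+a)}_{m-1}$. So the claim follows by descending induction on $k$. Taking $k=a$, we get $h^1(\cI_X(j))=\dim N^{(a)}_{j-1}\leq\Phi(j)$.

(a)(2): We filter $M/\ell M$ by the images of the maps $y^{i-1}:C^{(ia)}(-i)\to M$ with $i\geq1$. The $i$-th quotient of this filtration is a homomorphic image of
$$\big(C^{(ia)}/(\ell C^{(ia)}+yC^{(ia+a)})\big)(-i),$$
and $C^{(ia)}(-i)$ vanishes in degrees $\leq i$. So Lemma~\ref{lem:gamma} gives
\begin{equation}\label{eq:psi}
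\dim(M/\ell M)_n\leq\psi(n):=\sum_{i=1}^{n-1}\big(b-1-ia-(n-i)\big)_+.
\end{equation}
In particular $M/\ell M$ has finite length. By Reminder~\ref{rem:dim1}(A),
$$h^2(\cI_Y(j))\leq\sum_{n>j}\psi(n)=\sum_{i\geq1}\ \sum_{m>(j-i)_+}(b-1-ia-m)_+=\Psi(j).$$

(b): By Proposition~\ref{prop:large}(b) and (d), there is a linear non-zerodivisor $z$ on $M$ such that
$$\dim(M/zM)_n=h^1\big(\PP^1,\Sym^{n-2}(\cO(1)\oplus\cO(a))(a-b+1)\big)=\psi(n)\quad\text{for }n\geq2.$$
So $H^0(M)=0$, $\dim H^1(M)_j=\Psi(j)$ and $\dim M_j=\sum_{n\leq j}\psi(n)$. By \eqref{eq:psi}, the last sum bounds $\dim M_j$ for every surface of type II and degree $d$ in $\PP^r$. We conclude by Proposition~\ref{prop:M}.

(c): By Proposition~\ref{prop:large}(c), the module $M$ has finite length and $\dim M_j=\Phi(j)$.

(d): See Construction and Examples~\ref{con}(B) and (C). \qed

\section{The Index of Normality and the Secant Lines}

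\subsection*{Extremal surfaces}
We now determine the largest values of $N(X)$ and $\reg(Y)$, together with the surfaces on which they are taken.

\begin{theorem}\label{thm:normality}
Let $X$ and $Y$ be as in Convention and Notation~\ref{conv}.
\begin{itemize}
\item[\rm(a)]
\begin{itemize}
\item[\rm(1)] $\reg(Y)\leq\max\{3,d-2r+7\}$. This bound is attained for all $d>r\geq4$.
\item[\rm(2)] $N(X)\leq d-2r+4$. This bound is attained whenever $d\geq2r-2$. For $d\leq2r-3$ we have $N(X)=-\infty$.
\end{itemize}
\item[\rm(b)] If $d\geq2r-3$, the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $\reg(Y)=d-2r+7$;
\item[\rm(ii)] $\e(X)$ equals the upper bound of Corollary~\ref{cor:e};
\item[\rm(iii)] $h^0(\cI_X(2))=\binom{r-2}2$;
\item[\rm(iv)] $X$ lies on a scroll $S(0,1,r-3)$;
\item[\rm(v)] $\mu=1$.
\end{itemize}
\item[\rm(c)] If $r\geq5$ and $d\geq2r-2$, the following conditions are equivalent:
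\begin{itemize}
\item[\rm(i)] $N(X)=d-2r+4$;
\item[\rm(ii)] $\depth(X)=1$ and $h^0(\cI_X(2))=\binom{r-2}2-1$;
\item[\rm(iii)] $\mu=2$ and $(a_1,a_2,a_3)=(1,1,r-3)$;
\item[\rm(iv)] $h^1(\cI_X(j))=\Phi(j)$ for all $j$.
\end{itemize}
\item[\rm(d)] The pair $\tau(X)$ is $(2,3)$, $(2,2)$ or $(1,1)$. For given $d>r\geq4$, these values occur if and only if $d\leq3r-7$, $d\geq2r-3$ and $d\geq2r-2$, respectively.
\end{itemize}
\end{theorem}

\begin{proof}
(a): Proposition~\ref{prop:M}(c) and \eqref{eq:g} give $3\leq\reg(Y)\leq(b-a-2)_++3$. This is the bound in (1), and it is an equality if $d\leq2r-4$. If $d\geq2r-3$, then $\Psi(b-a-2)\neq0$. So, by Theorem~\ref{thm:main}(b), equality holds when $\mu=1$. Statement (2) follows from Theorem~\ref{thm:main}, because $\Phi(j)\neq0$ if and only if $2\leq j\leq b-a-2$.

(b): Proposition~\ref{prop:M}(d) can be written as
\begin{equation}\label{eq:quadrics}
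h^0(\cI_X(2))=\binom{r-2}2+g-(b-a-2).
\end{equation}
Condition (v) implies the four others, by the proof of (a), Theorem~\ref{thm:main}(b), \eqref{eq:g} and Proposition~\ref{prop:large}(d). Conversely, each of the four implies $g\geq b-a-2$. For (i) this follows from Proposition~\ref{prop:M}(c). If (ii) holds, then \eqref{eq:psi} is an equality for all $n$, so that $g=\psi(2)=b-a-2$. For (iii) and (iv) we use \eqref{eq:quadrics} and the fact that $S(0,1,r-3)$ lies on $\binom{r-2}{2}$ independent quadrics. As $b-a-2\geq1$, we get $\mu=1$ by \eqref{eq:g}.

(c): Here $b-a-3\geq1$. Assume (i). Then $\depth(X)=1$, and so $\mu\geq2$ by Theorem~\ref{thm:main}(b). Hence $b-a-3=N(X)-1\leq g\leq b-a-3$, and (ii) follows from \eqref{eq:quadrics}. Assume (ii). Then $g=b-a-3$, so that $\mu=2$ by \eqref{eq:g}. As $H^0(M)\neq0$, Proposition~\ref{prop:large}(b) and (c) give (iii). Theorem~\ref{thm:main}(c) shows that (iii) implies (iv), and clearly (iv) implies (i).

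(d): By Proposition~\ref{prop:M}(b) we have $\depth(X)\leq2$. So, by Proposition~\ref{prop:M}(a),
$$\tau(X)=\begin{cases}(2,3)&\text{if }M=0,\\(2,2)&\text{if }M\neq0\text{ and }H^0(M)=0,\\(1,1)&\text{if }H^0(M)\neq0.\end{cases}$$
We have $M=0$ if and only if $\nu\leq a+1$. All splitting types occur (see \ref{con}(D)), so this is possible exactly if $b\leq2a+2$, that is, if $d\leq3r-7$. By \eqref{eq:g}, $M\neq0$ requires $d\geq2r-3$. In this range the surfaces with $\mu=1$ have $\tau(X)=(2,2)$. The value $(1,1)$ is covered by (a)(2).
\end{proof}

\begin{remark}
(A) The list in \cite[Theorem 5.2(c)]{BLPS2} allows $\tau(X)=(1,1)$ for $d=2r-3$. By statement (d) this case does not occur, while all other cases of that list occur for each admissible pair $(r,d)$.

(B) For arbitrary surfaces of large degree in characteristic zero, Castelnuovo theory relates the numbers of quadrics in (b)(iii) and (c)(ii) to threefolds of minimal and almost minimal degree containing the surface; see \cite{P2}.
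\end{remark}

As usual we write $\beta_{i,j}(X)=\dim\Tor_i^S(\Bbbk,S/I)_{i+j}$. The following result should be compared with \cite[Proposition 5.14 and Theorem 6.2]{BLPS2}, where its second formula is shown to be equivalent to $N(X)\leq d-r$.

\begin{corollary}\label{cor:betti}
Let $r\geq5$ and $i\geq1$. Then
$$\beta_{i,j}(X)=0\ \text{ for }\max\{3,d-2r+7\}\leq j\leq d-r+1,\qquad\beta_{i,d-r+2}(X)=\binom{r-2}{i-1}.$$
\end{corollary}

\begin{proof}
We apply $\Tor^S(\Bbbk,-)$ to \eqref{eq:seq2}. The module $\Tor_{i-1}^S(\Bbbk,(S/L)(-b))$ has dimension $\binom{r-2}{i-1}$ and lies in degree $i+b-1$. Moreover $\beta_{i,j}(Y)=0$ for all $i$ and all $j\geq\max\{3,b-a+1\}$. As $a\geq2$, this maximum is at most $b-1$, and both claims follow.
\end{proof}

\subsection*{Secant lines outside the extremal plane}
Every line in $\FF$ which is not contained in $X$ is $b$-secant to $X$. For the other lines there is a much smaller bound.

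\begin{theorem}\label{thm:secant}
Let $X$ be as in Convention and Notation~\ref{conv}, with $r\geq5$. Every line $\LL\not\subset X\cup\FF$ satisfies
$$\length(X\cap\LL)\leq\Big\lceil\frac\nu{r-3}\Big\rceil+1\leq\Big\lceil\frac{d-1}{r-3}\Big\rceil.$$
For all $d>r\geq5$ there are $X$ and $\LL$ for which both inequalities are equalities.
\end{theorem}

\begin{proof}
The second inequality holds since $\nu\leq b-1$. For the first, we may assume that $\length(X\cap\LL)\geq3$. By Lemma~\ref{lem:y}, the surface $X$ lies on the cone with vertex $\FF$ over a rational normal curve of degree $a\geq2$. This cone is cut out by quadrics, and so it contains $\LL$. The projection of $\LL$ from $\FF$ is a linear space contained in the curve, hence a point. After a change of coordinates this point corresponds to $(s:t)=(1:0)$. Then $\LL$ lies in the $3$-space $\Pi=\{x_4=\cdots=x_r=0\}$.

For $\sigma\in\{\mu,\nu\}$, the summand $\cO(-\sigma)$ of $\cK'$ gives a relation
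$$q_0x_0+q_1x_1+q_2x_2+q_3y=0\ \text{ on }P,\qquad q_0,q_1,q_2\in R_\sigma,\quad q_3\in R_{\sigma+a}.$$
The two linear forms $\overline q=\sum_{i=0}^3q_i(1,0)x_i$ obtained from the two summands cut out in $\Pi$ the ruling over $(1:0)$. As $\LL\not\subset X$, we may choose the summand so that $\overline q$ does not vanish identically on $\LL$.

Put $n:=\lceil\sigma/a\rceil$. There are forms $Q_0,Q_1,Q_2$ of degree $n$ and $Q_3$ of degree $n+1$ in $\Bbbk[x_3,\ldots,x_r]$ with $Q_i(s^a,s^{a-1}t,\ldots,t^a)=s^{na-\sigma}q_i$. Multiplying our relation by $y^ns^{na-\sigma}$, we see that
$$x_0Q_0+x_1Q_1+x_2Q_2+Q_3\in I_{n+1}.$$
The restriction of this form to $\Pi$ is $x_3^n\overline q$. As $\LL\not\subset\FF$, it does not vanish identically on $\LL$. Therefore $\length(X\cap\LL)\leq n+1$. For the last claim see Example~\ref{ex:secant}.
\end{proof}

We recall some notation from \cite[2.10 and 2.11]{BLPS2}. Let $\Sigma(X)\subset\mathbb G(1,\PP^r)$ be the closure of the set of proper $b$-secant lines to $X$, and let $\FF^+(X)$ be the union of the lines in $\Sigma(X)$. Let ${}^*\Sigma(X)\subset\Sigma(X)$ be the closure of the set of $b$-secant lines to the integral hyperplane sections of maximal regularity.

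\begin{corollary}\label{cor:PQR}
Let $5\leq r<d$, and let $X\subset\PP^r$ be a surface of maximal sectional regularity of degree $d$ and of either type. The questions {\rm(P)}, {\rm(Q)} and {\rm(R)} of \cite[7.7]{BLPS2} have affirmative answers:
\begin{itemize}
\item[\rm(a)] Each of the conditions $N(X)\leq d-r$ and $\beta_{1,d-r+2}(X)=1$ holds if and only if $X$ is of type II.
\item[\rm(b)] If $X$ is of type II, then ${}^*\Sigma(X)=\Sigma(X)=\mathbb G(1,\FF)$ and $\FF^+(X)=\FF$.
\end{itemize}
\end{corollary}

\begin{proof}
(a): In type II both conditions hold, by Theorem~\ref{thm:normality}(a) and Corollary~\ref{cor:betti}. In type I we have $N(X)=d-r+1$ and $\beta_{1,d-r+2}(X)=\binom{d-1}2$, by \cite[Theorems 4.2 and 4.3]{BLPS2}.

(b): A general hyperplane meets $\FF$ in a general line, so $\mathbb G(1,\FF)\subset{}^*\Sigma(X)$. Since $\lceil(b-1)/a\rceil+1\leq b/2+1<b$, Theorem~\ref{thm:secant} gives $\Sigma(X)\subset\mathbb G(1,\FF)$.
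\end{proof}

\section{Examples and Problems}

\subsection*{Surfaces which attain the bounds}
We use the construction of \cite[7.3]{BLPS2}, with forms chosen so that it works in every characteristic. The verifications in \ref{con} rely only on Sections 2 and 3.

\begin{conex}\label{con}
(A) Let $4\leq r<d$. Let $f_0,f_1,f_2\in R_b$ have no common zero, and assume that $f=(f_0:f_1:f_2)$ maps $\PP^1$ birationally onto a plane curve. Let $X_f\subset\PP^r$ be the image of $P=\PP(\cO(a)\oplus\cO(b))$ under the finite morphism
$$\pi=(vf_0:vf_1:vf_2:us^a:us^{a-1}t:\cdots:ut^a),$$
where $u$ and $v$ are the fibre coordinates. The $f_i$ are linearly independent, so $X_f$ is non-degenerate. Put $\FF=\{x_3=\cdots=x_r=0\}$. Outside $\FF$ the last $a+1$ coordinates recover $(s:t)$, and so the non-empty fibres of $\pi$ are reduced points there. The scheme $\pi^{-1}(\FF)$ is the curve $\{u=0\}\cong\PP^1$, on which $\pi$ equals $f$. Hence $X_f$ is a projected scroll of degree $d$. By Lemma~\ref{lem:plane} it is of maximal sectional regularity and of type II. It is not a cone, as its normalization is a smooth scroll of degree $d$. Here $y=u$, and $\cK'$ is the kernel of $(f_0,f_1,f_2):\cO^3\to\cO(b)$.

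To check birationality, put $\theta=t/s$. A subfield of $\Bbbk(\theta)$ which contains $\Bbbk$, a positive power of $\theta$ and a function with a simple zero at $0$ equals $\Bbbk(\theta)$. Indeed, the point $0$ is both totally ramified and unramified over it.

(B) Let $f=(s^b:s^{b-1}t:t^b)$. The syzygy $(t,-s,0)$ shows that $\mu=1$. So $X_f$ is as in Theorem~\ref{thm:main}(b).

(C) Let $f=(s^b:s^{b-1}t+st^{b-1}:t^b)$. The syzygy $(t^2,-st,s^2)$ defines a subbundle $\cO(-2)\subset\cK'$ with quotient $\cO(2-b)$. It is a direct summand since $b\geq4$, and so $\mu=2$. As $t^2,st,s^2$ are linearly independent, the globally generated bundle $\cO^3/\cO(-2)$ has no trivial summand. Hence it is $\cO(1)^2$, and $\cE'\cong\cO(1)^2\oplus\cO(a)$. So $X_f$ is as in Theorem~\ref{thm:main}(c).

(D) Let $1\leq\mu\leq\nu$ with $\mu+\nu=b$, put $\delta:=s^\nu+t^\nu$, and let
$$f=(s^{\nu-1}t^{\mu+1}:t^\mu\delta:s^\mu\delta).$$
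These forms have no common zero. As $f_1/f_2=\theta^\mu$ and $f_0/f_1=\theta/(1+\theta^\nu)$, the map $f$ is birational onto its image. Up to sign, the $f_i$ are the maximal minors of the matrix formed by the syzygies $(0,s^\mu,-t^\mu)$ and $(\delta,-s^{\nu-1}t,0)$. So $X_f$ has splitting type $(\mu,\nu)$.
\end{conex}

\begin{example}\label{ex:secant}
Let $r\geq5$, let $X$ be the surface of \ref{con}(B), and put $n:=\lceil(b-1)/a\rceil$. Let $\LL\not\subset\FF$ be the line on which all coordinates other than $x_2$ and $x_3$ vanish. The ideal $I$ is spanned by differences of monomials with the same image in $\Bbbk[u,v,s,t]$. If another monomial has the same image as $x_2^\alpha x_3^\beta$, it must involve $x_0$ or $x_1$. Comparing the exponents of $v$ and $s$, we then get $\alpha\geq1$ and $a\beta\geq b-1$. Conversely, $x_2x_3^n$ has the same image as the product of $x_1$ with a suitable monomial of degree $n$ in $x_3,\ldots,x_r$. So $X\cap\LL$ is defined in $\LL$ by $x_2x_3^n$, and
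$$\length(X\cap\LL)=n+1=\Big\lceil\frac{d-1}{r-3}\Big\rceil.$$
\end{example}

\subsection*{A remaining question}

\begin{probrem}
Theorem~\ref{thm:main} gives both extreme values of $h^1(\cI_X(j))$ and of $h^2(\cI_X(j))$, and the largest value of $h^0(\cI_X(j))$. By Proposition~\ref{prop:M}(d) and \ref{con}(D), the least value of $h^0(\cI_X(2))$ is $\binom r2-d-1+(d-3r+7)_+$. We have not determined the least value of $h^0(\cI_X(j))$ for $j\geq3$ and $d>3r-7$. This amounts to finding the least possible Hilbert function of the module $M$.
\end{probrem}

\end{document}
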